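\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\Oh{\mathcal O}
\newcommand\B{\mathcal B}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\val{\operatorname{val}}
\newcommand\mult{\operatorname{mult}}
\newcommand\dv{\operatorname{div}}
\newcommand\Proj{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\unskip\nobreak\quad QED\par\medskip}

\numberwithin{equation}{section}

\title{Fano Threefolds as Unprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addressing an expectation of Corti, Pukhlikov and Reid, we prove that every
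Fano threefold with canonical singularities, a Du Val anticanonical surface
and $h^0(-K)\geq 2$ is an unprojection of a weighted complete intersection
of one of eleven types. If instead $h^0(-K)=1$, it is an unprojection of a
Fano threefold with one of $36$ Hilbert series.
\end{abstract}

\section{Introduction}

Unprojection is M. Reid's substitute for a structure theory of Gorenstein
rings of high codimension. One starts from a ring with few equations and
enlarges it by allowing poles along a divisor. The new ring is shown to be
Gorenstein for the unprojection of type Kustin--Miller in \cite{KM} and
\cite{PR}, and for that of type II by S. Papadakis in \cite{P}.

The main intended application, recalled in \cite{P}~Section~4.2, is the
expectation of \cite{CPR}~Section~7.3 that singular Fano threefolds can be
classified by unprojection. This needs a converse to the above constructions:
a given Fano threefold should be an unprojection of something simple.
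Projections are usually constructed from a blowup whose anticanonical class
is nef and big (cf.\ \cite{CPR}, \cite{PR}~Section~2.9), and the Graded Ring
Database uses them in high codimension as a numerical Ansatz (cf.\ \cite{ABR},
\cite{Br}, \cite{BKR}). The closest general result we know is due to
V. Alexeev \cite{Al}: a terminal Fano threefold with a Du Val anticanonical
surface and three-dimensional anticanonical image is birational to a
Gorenstein canonical Fano threefold. For projections between Gorenstein Fano
threefolds see \cite{CKP}.

Here we prove such a converse for Fano threefolds $X$ with canonical
singularities and a Du Val anticanonical surface, with no condition on the
Picard rank, factoriality or generality of $X$. Theorem~\ref{thr!main} says
that those with $h^0(-K_X)\geq 2$ are exactly the unprojections of the members
of eleven families of weighted complete intersections that satisfy the same
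hypotheses. Theorem~\ref{thr!genusminus1} reduces the case $h^0(-K_X)=1$ to
$36$ Hilbert series, all of expected codimension at most four. For comparison,
the database \cite{BKR} has $39{,}550$ candidate Hilbert series, of expected
codimension up to $35$. Of these, $34{,}759$ have $h^0(-K)\geq 2$ and $4{,}527$
have $h^0(-K)=1$. We prove nothing about the case $h^0(-K)=0$.

The main obstacle is that the anticanonical class of the blowup need not be
nef, even when its cube is positive and $X$ is general
(Remark~\ref{rem!notnef}). In Section~\ref{sec!unpr} we show that bigness is
enough, provided that we allow canonical singularities, and we find
projections under this weaker condition. In Section~\ref{sec!ci} we determine
the rings at which the process stops. Section~\ref{sec!calc} contains the
calculations for $h^0(-K)=1$ and some applications, and
Section~\ref{sec!final} lists what remains open.

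\section{Unprojection of Fano threefolds} \label{sec!unpr}

\subsection{The unprojection ring}

We work over $\C$. A \emph{Fano threefold} is a normal projective threefold
$X$ with canonical singularities and $-K_X$ ample. Its genus is
$g=h^0(-K_X)-2$, and $\widehat X\to X$ denotes a crepant projective birational
morphism with $\widehat X$ terminal and $\Q$-factorial. For a normal variety
$V$ we set
\[
   R(V)=\bigoplus_{m\geq 0}H^0(V,-mK_V).
\]
By Kawamata--Viehweg vanishing, $R(X)$ is a normal Gorenstein domain of
dimension four.

Elements of $R(V)_m$ are rational sections of $(\Omega^3)^{\otimes -m}$. Hence
a birational map between two varieties places their rings inside a common
ring. Moreover, a nonzero $s\in R(V)_m$ has an integer order $\val_E(s)$ along
every prime divisor $E$ on every normal birational model of $V$. Assume that
$V$ is projective with $-K_V$ ample, and write $a(E,V)$ for the discrepancy,
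which is zero if $E$ lies on $V$. Then
$\val_E(s)=\mult_E(\dv s)-m\,a(E,V)$. Since a multiple of $-K_V$ is free,
\begin{equation} \label{eq!discr}
    a(E,V)=\max\{-\val_E(s)/m \colon m>0,\ 0\neq s\in R(V)_m\}.
\end{equation}

By an \emph{elephant} of a Fano threefold $X$ we always mean a member
$S=\dv(x_0)$ of $|-K_X|$ which is a normal surface with at worst Du Val
singularities. It is a K3 surface. By inversion of adjunction
(\cite{Ko}~Theorem~4.9), $S$ is an elephant if and only if $(X,S)$ is plt. The
discrepancy of $E$ for this pair is the integer $-\val_E(x_0)$, and
$\dv(x_0)\neq 0$. Therefore $x_0\in R(X)_1$ defines an elephant if and only if
\begin{equation} \label{eq!eleph}
    \val_E(x_0)=1 \text{ for one divisor } E, \quad\text{and}\quad
    \val_E(x_0)\leq 0 \text{ for all the others}.
\end{equation}
This condition does not depend on the birational model.

\begin{rem} \label{rem!section}
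At the generic point of a curve on an elephant $S$, the threefold $X$ is
Gorenstein and $S$ is a regular Cartier divisor, so $X$ is smooth there. Hence
$H_S=-K_X|_S$ is a Weil divisor class. The sheaves $\Oh_X(mK_X)$ are
Cohen--Macaulay (\cite{KoM}~Corollary~5.25) and have no $H^1$, so
\[
    R(X)/(x_0)=\bigoplus_{m\geq 0}H^0(S,mH_S).
\]
\end{rem}

\begin{rem} \label{rem!mds}
Let $Y$ be projective and $\Q$-factorial, and assume that $-(K_Y+\Delta)$ is
ample for some klt pair $(Y,\Delta)$. This holds for $Y=\widehat X$. By
\cite{BCHM}~Corollary~1.3.2, $Y$ is a Mori dream space. We can thus run the
minimal model program for any effective divisor, and the result satisfies the
same hypotheses. Also, $V=\Proj R(Y)$ is a normal projective variety birational
to $Y$, with $-K_V$ ample and $R(V)=R(Y)$.
\end{rem}

\begin{defn} \label{dfn!unpr}
Let $Z$ be a Fano threefold and $D\subset\widehat Z$ a reduced divisor,
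possibly zero. The \emph{unprojection ring} of $D$ is
$R(\widehat Z\setminus D)$. We call $D$ \emph{rigid} if $h^0(nD)=1$ for all
$n\geq 0$. A Fano threefold $X$ is an \emph{unprojection} of $Z$, and $Z$ is a
\emph{projection} of $X$, if $R(X)=R(\widehat Z\setminus D)$ for some rigid
$D$.
\end{defn}

\begin{prop} \label{prop!unpr}
Let $Z$ be a Fano threefold.

a) For every rigid $D$, the ring $R(\widehat Z\setminus D)$ is the
anticanonical ring of a Fano threefold. In particular it is Gorenstein.

b) A Fano threefold $X$ is an unprojection of $Z$ if and only if some
birational map between them gives $R(Z)\subset R(X)$. Hence a composite of
unprojections is an unprojection.

c) If $Z$ has an elephant, so does every unprojection of $Z$.
\end{prop}

\begin{pf}
For a), run the minimal model program for $D$. It contracts only components
of $D$, and ends with a variety $Y$ on which the image of $D$ is semiample and
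rigid, hence zero. So $Y$ and $\widehat Z\setminus D$ have the same prime
divisors, and $X=\Proj R(Y)$ satisfies
$R(X)=R(\widehat Z\setminus D)\supset R(Z)$. By (\ref{eq!discr}),
$a(E,X)\geq a(E,Z)\geq 0$ for all $E$, so $X$ is canonical.

For b), assume $R(Z)\subset R(X)$. Again $a(E,X)\geq a(E,Z)\geq 0$. The prime
divisors on $\widehat X$ are the $E$ with $a(E,X)=0$, so all of them lie on
$\widehat Z$. Let $D$ be the sum of the finitely many other prime divisors of
$\widehat Z$. Then $R(\widehat Z\setminus D)=R(\widehat X)=R(X)$, and the part
of degree zero shows that $D$ is rigid. The converse is clear.

Part c) follows from (\ref{eq!eleph}).
\end{pf}

\begin{rem}
Assume that $Z$ is terminal, and let $I_D$ be the ideal of $D$ in $A=R(Z)$.
The unprojection ring is the union of the fractional ideals
$(I_D^{(n)})^{-1}$. Being finitely generated, it equals $A[I^{-1}]$ for a
symbolic power $I=I_D^{(n)}$, which is the formula of
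\cite{P}~Section~2.1. In general we have to pass to $\widehat Z$, in order to
record along which crepant divisors poles are allowed.
\end{rem}

\subsection{Existence of projections}

Our projections all come from the following lemma, which does not require
nefness.

\begin{lemma} \label{lem!project}
Let $X$ be a Fano threefold with an elephant $S=\dv(x_0)$, and $E$ a divisor
with $a(E,X)>0$ and $\val_E(x_0)=0$. Let $R^E\subset R(X)$ be the subring
spanned by the homogeneous $s$ with $\val_E(s)\geq 0$. Assume one of the
following.

a) There is $c>0$ with $\dim R^E_m\geq cm^3$ for all large $m$.

b) There is a nonzero homogeneous $s\in R(X)$ with $\val_E(s)>0$.

\noindent
Then $R^E\neq R(X)$, and $R^E=R(Z)$ for a projection $Z$ of $X$ that has an
elephant.
\end{lemma}

\begin{pf}
The first claim follows from (\ref{eq!discr}). The divisor $E$ is exceptional
over $X$ and has discrepancy zero for the plt pair $(X,S)$. By
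\cite{BCHM}~Corollary~1.4.3 there is a projective birational morphism
$f\colon Y\to X$, with $Y$ $\Q$-factorial, whose only exceptional divisor is
$E$. We have $R(Y)=R^E$. The divisor of $x_0$ on $Y$ is the strict transform
$S_Y$ of $S$, and $(Y,S_Y)$ is plt.

The class $-K_Y$ is big. This is clear in case a). In case b), $-mK_Y-E$ is
effective for some $m>0$, and $-K_Y+a(E,X)E=-f^*K_X$ is big. A positive
combination of these two classes is a positive multiple of $-K_Y$.

Write $S_Y\sim_{\Q}A+G+tS_Y$ with $A$ ample, $t\geq 0$, and $G$ effective and
not containing $S_Y$. Comparing degrees gives $t<1$, so after rescaling $A$ and
$G$ we can take $t=0$. For small $\epsilon>0$ the boundary
$\Delta=(1-\epsilon)S_Y+\epsilon G$ is klt, and
$-(K_Y+\Delta)\sim_{\Q}\epsilon A$. By Remark~\ref{rem!mds}, $Z=\Proj R(Y)$ has
$-K_Z$ ample and $R(Z)=R^E$.

The divisor of $x_0$ on $Z$ is effective and nonzero. By (\ref{eq!eleph}) it is
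the transform of $S$. So every divisor $F$ exceptional over $Z$ has
$a(F,Z)\geq-\val_F(x_0)\geq 0$. Hence $Z$ is canonical, and $x_0$ defines an
elephant of $Z$.
\end{pf}

We recall from \cite{YPG}~(10.3) the plurigenus formula. The basket $\B$ of
$X$ is that of $\widehat X$. It consists of coprime pairs $(b,r)$ with
$0<b\leq r/2$, where $(b,r)$ stands for the singularity $\frac1r(1,a,r-a)$
with $0<a<r$ and $ab\equiv 1 \bmod r$. Put $v=-K_X^3$. For $m\geq 1$,
\begin{equation} \label{eq!rr}
   h^0(-mK_X)-h^0(-(m-1)K_X)=2+\frac{m^2v}{2}
      -\sum_{\B}\frac{\overline{mb}\,(r-\overline{mb})}{2r},
\end{equation}
where the bar is the least nonnegative residue modulo $r$. In particular
\begin{equation} \label{eq!vol}
    v=2g-2+\sum_{\B}\Bigl(b-\frac{b^2}{r}\Bigr),
\end{equation}
so $g$ and $\B$ determine the Hilbert series of $R(X)$. If $\iota$ is the least
common multiple of the indices $r$, then $\iota K_{\widehat X}$ is Cartier. By
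the base point free theorem, so is $\iota K_X$.

\begin{defn}
A Fano threefold $X$ with an elephant is \emph{minimal} if it has no projection
$Z$ with an elephant such that $R(Z)\neq R(X)$ and
$h^0(-K_Z)\geq\min\{2,h^0(-K_X)\}$.
\end{defn}

\begin{rem} \label{rem!terminate}
Every Fano threefold $X$ with an elephant is an unprojection of a minimal $Z$
with $h^0(-K_Z)\geq\min\{2,h^0(-K_X)\}$. Indeed, $\sum_{\B}(r-1/r)\leq 24$ by
\cite{KMMT} (cf.\ \cite{CC}~(2.1)). So there are only finitely many Hilbert
series of bounded genus, and a strictly decreasing chain of anticanonical
rings is finite.
\end{rem}

For an element of a basket we set
\[
    \lambda(b,r)=\frac{1}{r\,a\,(r-a)}.
\]

\begin{prop} \label{prop!nongor}
If $X$ is minimal, then $v\leq\lambda(b,r)$ for every $(b,r)\in\B$.
\end{prop}

\begin{pf}
Let $P\in\widehat X$ be a point of index $r>1$. We use the following
consequence of Mori's classification (\cite{YPG}~(6.1) and (6.4)). The index
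one cover at $P$ is a hypersurface $\varphi(y_1,\dots,y_4)=0$, on which
$\mu_r$ acts with weights
\[
    (w_1,w_2,w_3,w_4)=(1,a,r-a,e).
\]
Here $e=r$, except for type $cAx/4$, where $e=2$ and $a=1$. The function
$\varphi$ is semi-invariant of weight $e$, and contains a monomial of
$w$-degree exactly $e$. This monomial is $y_4$ for a quotient point, $y_2y_3$
for $cA/r$, a cubic in the variables of weight one for $cD/3$, and a quadratic
in those variables for the other types. The basket of $P$ consists of points
$\frac1r(1,a,r-a)$, together with points of index two for $cAx/4$. Since
$\lambda(1,4)<\lambda(1,2)$, it is enough to prove $v\leq 1/(ra(r-a))$.

By \cite{Ka}, there is a divisor $E$ over $P$ with discrepancy $1/r$. For
$s\in R(X)_1$ the integer $\val_E(s)$ is at least $-1/r$. So $R^E_1=R(X)_1$,
and $\val_E(x_0)=0$ by (\ref{eq!eleph}).

Extend the valuation of $E$ to a $\Q$-valued valuation $\nu$ on the complete
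local ring $\Oh$ of the cover. The residue $\theta$ of
$dy_1\cdots dy_4/\varphi$ has weight one. So the local sections of
$-mK_{\widehat X}$ are the $h\theta^{-m}$ with $h\in\Oh$ of weight $m$ modulo
$r$, and
\[
    \val_E(h\theta^{-m})=\nu(h)-m/r.
\]
This is an integer if $h\neq 0$. Since $\nu(y_i)>0$ and $1\leq w_i\leq r$, we
get $\nu(y_i)\geq w_i/r$. Let $F_j\subset\Oh$ be the ideal generated by the
monomials of $w$-degree at least $j$. Then $h\in F_m$ implies
$\val_E(h\theta^{-m})\geq 0$.

The initial form of $\varphi$ has degree $e$. Hence $G=\bigoplus F_j/F_{j+1}$
has Hilbert series $1/((1-t)(1-t^a)(1-t^{r-a}))$, and $\mu_r$ acts on $G_j$
with weight $j$. The codimension of $R^E_m$ in $R(X)_m$ is therefore at most
\[
    \sum_{j<m,\ j\equiv m \bmod r}\dim G_j=\frac{m^3}{6ra(r-a)}+O(m^2).
\]
If $v>1/(ra(r-a))$, Lemma~\ref{lem!project}~a) gives a proper projection with
the same genus, and $X$ is not minimal.
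\end{pf}

\section{Reduction to complete intersections} \label{sec!ci}

We say that $X$ is of type $X_{d_1,\dots,d_c}\subset\PP(a_0,\dots,a_{c+3})$ if
$R(X)$ is the quotient of a polynomial ring with these weights by a regular
sequence of degrees $d_1,\dots,d_c$. For example, quartic threefolds are of
type $X_{2,4}\subset\PP(1^5,2)$.

\subsection{The Gorenstein case}

The centres of projection used here are the classical ones.

\begin{prop} \label{prop!gor}
A minimal $X$ with empty basket is of one of the types
\begin{equation} \label{eq!list1}
   X_6\subset\PP(1^4,3),\quad X_{2,4}\subset\PP(1^5,2),\quad
   X_{2,3}\subset\PP^5,\quad X_{2,2,2}\subset\PP^6.
\end{equation}
\end{prop}

\begin{pf}
The class $H=-K_X$ is Cartier, $H^3=2g-2$ and $g\geq 2$. A general $S\in|H|$ is
an elephant, by the theorem of Shokurov and Reid \cite{R2}. Let
$W\subset\PP^{g+1}$ be the image of the map $\phi$ given by $|H|$.

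For a curve $C\subset S$, let $E$ be the divisor obtained by blowing up the
generic point of $C$. By Remark~\ref{rem!section}, $a(E,X)=1$ and
$\val_E(x_0)=0$. The space $R^E_1$ consists of the sections vanishing on $C$.
Condition b) of Lemma~\ref{lem!project} holds if some member of $|H|$ is
singular along $C$.

\emph{Step 1.} Since $S$ is irreducible, $W$ is not a curve. Assume that it is
a surface. Let $C\subset S$ be a component of the fibre over a general point
$w\in\phi(S)$. A hyperplane tangent to $W$ at $w$ gives a member singular along
$C$, and $\dim R^E_1=g+1\geq 2$. This contradicts minimality.

So $\dim W=3$. A complete nef and big linear system on a K3 surface is free
unless it is composed with a pencil \cite{SD}. Hence $|H_S|$ and $|H|$ are
free. The quotient of $R(X)$ by two general elements of degree one is the
canonical ring of a smooth curve $\Gamma$ of genus $g$. If $g\leq 3$, this
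shows that $X$ is of one of the first two types. From now on $g\geq 4$.

\emph{Step 2.} Assume that $\Gamma$ is hyperelliptic. Then $\phi$ is a double
cover and $W$ has minimal degree $g-1\geq 3$. By \cite{EH}, $W$ is a rational
normal scroll, possibly a cone, or the cone over the Veronese surface.

In the first case, let $\ell$ be the line cut by $\phi(S)$ on a general plane
of the scroll. It is three conditions for a hyperplane section to contain the
plane, and two more for the residual divisor to contain $\ell$. As $g+2>5$,
some hyperplane section is singular along $\ell$. In the second case, let
$\ell$ be a conic on the Veronese surface $\phi(S)$. Twice the cone over
$\ell$ is a hyperplane section. In both cases we take for $C$ a component of
$\phi^{-1}(\ell)$. Then $\dim R^E_1\geq 4$, again contradicting minimality.

So $\Gamma$ is not hyperelliptic. By Noether's theorem $R(X)$ is generated in
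degree one, and $X=W$.

\emph{Step 3.} If $g=4$, or $g=5$ and $\Gamma$ is not trigonal, $X$ is of one
of the last two types. Assume that $g=5$ and $\Gamma$ is trigonal. The ideal
of $S$ is not generated by quadrics, so by \cite{SD}~Theorem~7.2 the minimal
resolution of $S$ contains an elliptic curve $C$ with $H\cdot C=3$. We have
$(H-C)^2=2$ and $H\cdot(H-C)=5$, so $h^0(H-C)\geq 3$.

If $|H-C|$ were composed with a pencil, its moving part would consist of at
least two curves. Each has degree at least three, because $S$ is not covered by
rational curves. This is impossible. So $R^E_1$ contains three elements which
are algebraically independent modulo $x_0$, as well as $x_0$ itself. By
Lemma~\ref{lem!project}~a), $X$ is not minimal.

\emph{Step 4.} Assume $g\geq 6$. As $X$ is canonical, a covering family of
rational curves has anticanonical degree at least two. So $X$ is not covered
by lines. By biduality \cite{Kl}, the dual variety $X^{\vee}$ is then a
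hypersurface, and a general $\Pi\in X^{\vee}$ is tangent to the smooth locus
of $X$ at a single point $p$, where $X\cap\Pi$ has a node.

Outside a finite set, a singular point of $X$ is analytically the product of a
Du Val point and a line (\cite{R1}~Corollary~1.14). By biduality, $X^{\vee}$
differs from the duals of the points of this set and from the duals of the
singular curves of $X$. So $\Pi$ misses the finite set and is transversal to
these curves. It follows that $X\cap\Pi$ is an elephant. We use it in place of
$S$.

The exceptional divisor $E$ of the blowup of $p$ has $a(E,X)=2$ and
$\val_E(x_0)=0$. The codimension of $R^E_m$ in $R(X)_m$ is at most
$\binom{2m+2}{3}$. Since $H^3>8$, Lemma~\ref{lem!project}~a) applies, with
$\dim R^E_1=g-2\geq 2$. So $X$ is not minimal.
\end{pf}

\subsection{The non-Gorenstein case} \label{subs!nongor}

We use the packings of J. A. Chen and M. Chen \cite{CC}. Fix $g$, and regard
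(\ref{eq!vol}) as a function $v(\B)$ of the basket. We abbreviate $(1,r)$ to
$r$, and write repetitions as exponents.

If $b\geq 2$, then $(b,r)=(b_1,r_1)+(b_2,r_2)$, where the $b_i/r_i$ are the
two Farey parents of $b/r$, and $\{r_1,r_2\}=\{a,r-a\}$. Replacing $(b,r)$ by
these two pairs is called unpacking. It lowers $v$ by exactly $\lambda(b,r)$.
Repeated unpacking turns $(b,r)$ into $q^i,(q+1)^j$, where $i+j=b$ and
$iq+j(q+1)=r$, and lowers $v$ by
\begin{equation} \label{eq!gain}
    \frac{ij}{q(q+1)\bigl(iq+j(q+1)\bigr)}.
\end{equation}
We call this the \emph{gain} of $(b,r)$. Let $U$ be the complete unpacking of
$\B$. It is a list of $n=\sum_{\B}b$ integers, and
\[
    v(U)=2g-2+n-\sum_{q\in U}\frac1q.
\]
By Proposition~\ref{prop!nongor}, a nonempty basket of a minimal Fano
threefold satisfies one of the following.

\medskip
(I) $\B=U$ and $0<v(U)\leq 1/(M(M-1))$, where $M$ is the largest entry of $U$.

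(II) $\B\neq U$, $v(\B)>0$, and every proper unpacking of $\B$ has $v\leq 0$.
In particular $v(U)\leq 0$, and $U$ contains two consecutive integers.

\begin{lemma} \label{lem!baskets}
Let $X$ be minimal with $g\geq 0$ and $\B\neq\emptyset$. Then $X$ has the
Hilbert series of one of the types
\begin{equation} \label{eq!list2}
   X_{10}\subset\PP(1,1,2,2,5),\qquad
   X_{6k+6}\subset\PP(1,1,k,2k+2,3k+3),\quad 1\leq k\leq 6.
\end{equation}
Moreover $v=1/\iota$.
\end{lemma}

\begin{pf}
If $g\geq 1$, then $v\geq 1/2$ by (\ref{eq!vol}), while $\lambda\leq 1/2$. So
$g=1$ and $\B=\{2\}$.

Let $g=0$. Since $0<v<n-2$, we have $n\geq 3$. Consider case (I). If
$n\geq 5$, then $v\geq 1/2$, so $\B=\{2^5\}$. If $n=4$, then $v\geq 1/2-1/M$,
so $M\leq 3$ and $\B=\{2^3,3\}$. If $n=3$, the sum of the reciprocals is less
than one, and becomes at least one when one entry $M$ is lowered to $M-1$.
This gives $\{3^2,4\}$, $\{2,4,5\}$ and $\{2,3,7\}$.

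In case (II), $U=\{2,3,x\}$ with $2\leq x\leq 6$, and $v(U)=1/6-1/x$. The total
gain is at most $1/21$, and at most $1/30$ if $x\geq 4$. So $x=6$ and
$\B=\{6,(2,5)\}$.

The baskets
\[
   \{2^5\},\quad \{2\},\quad \{2^3,3\},\quad \{3^2,4\},\quad \{2,4,5\},\quad
   \{6,(2,5)\},\quad \{2,3,7\},
\]
with their genera, are those of the general hypersurfaces (\ref{eq!list2}), in
this order \cite{IF}. In each case (\ref{eq!vol}) gives $v=1/\iota$.
\end{pf}

A Hilbert series does not usually determine the shape of a ring, but these
seven do.

\begin{prop} \label{prop!presentation}
A minimal $X$ with $g\geq 0$ and $\B\neq\emptyset$ is of one of the types
(\ref{eq!list2}).
\end{prop}

\begin{pf}
Let $S=\dv(x_0)$ be an elephant, and choose $x_1\in R(X)_1$ independent of
$x_0$. The divisor of $x_1$ on $S$ has degree $1/\iota$, and $\iota K_X$ is
Cartier. So this divisor is prime. By Remark~\ref{rem!section},
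$R'=R(X)/(x_0,x_1)$ is a Cohen--Macaulay domain of dimension two. It is enough
to show that $R'$ has three generators of the expected degrees. Then $R(X)$ is
a hypersurface, whose degree is determined by the Hilbert series.

In the case of $X_{10}$, the Hilbert series of $R'$ is $(1+t^5)/(1-t^2)^2$.
Since binary forms factor, a basis $y_1,y_2$ of $R'_2$ is algebraically
independent. Take $0\neq z\in R'_5$. The sum $\C[y_1,y_2]+z\,\C[y_1,y_2]$ is
direct by parity. It has the same Hilbert series as $R'$, so it equals $R'$.

In the other cases, put $T=t^{k+1}$ and choose $0\neq u\in R'_k$. The ring
$B=R'/(u)$ is Cohen--Macaulay of dimension one, with Hilbert series
\[
    \frac{1+T^3}{1-T^2}=1+T^2+T^3+T^4+\cdots.
\]

\emph{Claim.} At every point of $S$, the Cartier index of $H_S$ is at most
$k+1$.

Write each singular point of $S$ as $\C^2/G_P$ with
$G_P\subset\mathrm{SL}_2(\C)$, and let $\chi_P$ be the character defining
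$H_S$ there. Its order is the Cartier index. By vanishing and the orbifold
Riemann--Roch theorem \cite{Kw}, for $m\geq 1$ the number $h^0(S,mH_S)$ is a
polynomial in $m$ plus
\[
    \sum_P\frac{1}{|G_P|}\sum_{1\neq\gamma\in G_P}
        \frac{\chi_P(\gamma)^m}{2-\operatorname{tr}\gamma}.
\]
All the denominators are positive, so there is no cancellation. Hence a point
of index $e>1$ gives the Hilbert series of $R(X)/(x_0)$ a pole at a primitive
$e$th root of unity. This series is
\[
    \frac{1-T+T^2}{(1-t)(1-t^k)(1-T)},
\]
which proves the claim.

Take a point of $\Proj B\subset S$, with Cartier index $e$ and homogeneous
prime ideal $\mathfrak p\subset B$. The domain $B/\mathfrak p$ is nonzero in
all large degrees divisible by $e$. So $k+1$ divides $e$, and $e=k+1$ by the
claim. It follows that $\mathfrak p$ vanishes in large degrees. As $B$ has
positive depth, $\mathfrak p=0$. A graded domain with the above Hilbert series
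is $\C[\tau^2,\tau^3]$, with $\tau$ of degree $k+1$. Thus $R'$ is generated by
three elements of degrees $k$, $2k+2$ and $3k+3$.
\end{pf}

\subsection{The theorem}

\begin{theorem} \label{thr!main}
For a Fano threefold $X$ with canonical singularities the following are
equivalent.

a) $h^0(-K_X)\geq 2$, and $|-K_X|$ contains a surface with at worst Du Val
singularities.

b) $X$ is an unprojection of a Fano threefold $Z$ which has canonical
singularities, has an elephant, and is of one of the eleven types
\begin{gather*}
   X_{2,2,2}\subset\PP^6,\qquad X_{2,3}\subset\PP^5,\qquad
   X_{2,4}\subset\PP(1^5,2),\qquad X_6\subset\PP(1^4,3),\\
   X_{10}\subset\PP(1,1,2,2,5),\qquad
   X_{6k+6}\subset\PP(1,1,k,2k+2,3k+3),\quad 1\leq k\leq 6.
\end{gather*}
The anticanonical rings of the threefolds in a) are exactly the rings
$R(\widehat Z\setminus D)$, with $Z$ as in b) and $D$ rigid.
\end{theorem}

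\begin{pf}
Assume a). By Remark~\ref{rem!terminate}, $X$ is an unprojection of a minimal
$Z$ of genus at least zero. Propositions~\ref{prop!gor}
and~\ref{prop!presentation} give the type of $Z$. The converse and the last
statement follow from Proposition~\ref{prop!unpr}.
\end{pf}

\section{Calculations and Applications} \label{sec!calc}

\subsection{Computations in genus $-1$}

Numerical projections were analysed by computer in Brown's K3 database
\cite{Br}, and we claim no novelty for the list of baskets in
Table~\ref{tab!36}. The point of the next theorem is that actual projections
reach this list. The table also gives the model suggested by each Hilbert
series (cf.\ \cite{IF}, \cite{BKR}). There are $25$ hypersurfaces, and seven,
two and two models of codimension two, three and four respectively. The proof
does not use them.

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{lrl|lrl}
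\B & 1/v & \text{model} & \B & 1/v & \text{model}\\ \hline
2^9 & 2 & (2,2,2,3,3)_{6,6} & 3^2,5,(3,8) & 120 & (3,5,16,24)_{48}\\
2^7,3 & 6 & (2,2,3,7)_{14} & 3^3,6,(2,5) & 30 & (3,5,6,7)_{21}\\
2^5,3,7 & 42 & (2,6,7,15)_{30} & 3^2,4^2,(2,5) & 30 & (3,4,5,12)_{24}\\
2^5,4,5 & 20 & (2,4,5,11)_{22} & 2,3^2,4,(2,7) & 84 & (3,4,14,21)_{42}\\
2^4,3^2,4 & 12 & (2,3,4,9)_{18} & 4,7,(2,5)^2 & 140 & (5,7,8,20)_{40}\\
2^3,3^4 & 6 & (2,3,3,4)_{12} & 3,4,8,(3,7) & 168 & (7,8,9,12)_{36}\\
3^5,4 & 12 & (3,3,4,5)_{15} & 2,8,(2,5),(2,7) & 280 & (7,8,10,25)_{50}\\
2,3^4,7 & 42 & (3,6,7,8)_{24} & 2,3,4,9,(2,5) & 180 & (8,9,10,12,15)_{24,30}\\
2,3^3,4,5 & 20 & (3,4,5,6)_{18} & 3,5,6,(3,7) & 70 & (5,6,7,9)_{27}\\
2,3^2,4^3 & 12 & (3,4,4,5,6)_{10,12} & 2,5,6,(3,8) & 120 & (5,6,8,19)_{38}\\
2^2,3^2,5,8 & 120 & (6,8,9,10,15)_{18,30} & 5,6,(2,5)^2 & 30 & (5,5,6,7,8,9)\\
2^2,3^2,6,7 & 42 & (6,6,7,8,9,10,11) & 2,3,(2,5),(2,11) & 330 & (5,6,22,33)_{66}\\
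2^2,3,4^2,7 & 42 & (4,6,7,8,9)_{16,18} & 2,3,5,7,(2,5) & 42 & (5,6,7,8,9,10)\\
2^2,3,4,5^2 & 60 & (4,5,6,15)_{30} & 2,3,6^2,(2,5) & 30 & (5,6,6,7,8,9,10)\\
2^2,4^3,5 & 20 & (4,4,5,6,7)_{12,14} & 4^2,5,(3,7) & 70 & (4,5,7,16)_{32}\\
2^3,5,(3,7) & 70 & (2,5,14,21)_{42} & 2,4,(2,5),(2,9) & 180 & (4,5,18,27)_{54}\\
2^4,6,(2,5) & 30 & (2,5,6,13)_{26} & 2,4^2,6,(2,5) & 30 & (4,5,6,7,8)_{14,16}\\
2^3,3^2,(2,5) & 30 & (2,3,10,15)_{30} & 2^2,4,6,(2,7) & 84 & (4,6,7,17)_{34}
\end{array}$
\caption{The $36$ baskets of genus $-1$. A model $(a_1,\dots,a_N)$ lies in
$\PP(1,a_1,\dots,a_N)$. Subscripts are the degrees of a complete
intersection.}
\label{tab!36}
\end{table}

\begin{theorem} \label{thr!genusminus1}
A Fano threefold with an elephant and $h^0(-K)=1$ is an unprojection of a Fano
threefold with an elephant, with $h^0(-K)=1$, and with one of the baskets of
Table~\ref{tab!36}.
\end{theorem}

\begin{pf}
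By Remark~\ref{rem!terminate}, it is enough to find the baskets of the minimal
threefolds of genus $-1$. They are nonempty, since $v>0$. We keep the notation
of Subsection~\ref{subs!nongor}, and write $n_q$ for the multiplicity of $q$ in
$U$. With $x_+=\max\{x,0\}$, the right hand side of (\ref{eq!rr}) equals
\[
    2-2m^2+\binom m2 n-\sum_{\B}\sum_{l\geq 1}(mb-lr)_+.
\]
It is nonnegative, because $x_0\neq 0$. For $m=2,3,4,5$ we get
\begin{gather*}
    n\geq 6,\qquad n_2\leq 3n-16,\qquad 2n_2+n_3\leq 6n-30,\\
    3n_2+2n_3+n_4+\sum_{\B}(5b-2r)_+\leq 10n-48.
\end{gather*}
The last inequality implies:
\begin{equation} \label{eq!five}
   \text{if $n=6$ and $U\supset\{2^2,3^2,4\}$, then $\B\not\supset\{2^2\}$.}
\end{equation}

\emph{Case} (I). If $n\geq 9$, then $v\geq 1/2$, so $\B=\{2^9\}$. If $n=8$, or
if $n=7$ and $n_2\leq 3$, then $v\geq 1/2-1/M$. This forces $M=3$, and gives
$\{2^7,3\}$ and $\{2^3,3^4\}$. If $n=7$ and $n_2\geq 4$, then $\B$ is the union
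of $\{2^4\}$ with one of the three triples found in Lemma~\ref{lem!baskets}.

Let $n=6$, and let $\sigma$ be the sum of the reciprocals of the five smallest
entries. Condition (I) reads $1/M<2-\sigma\leq 1/(M-1)$. So these entries
determine $M$, which does not increase when they increase. We require $M$ to be
the largest entry, and impose $n_2\leq 2$, $2n_2+n_3\leq 6$ and
(\ref{eq!five}). This leaves the following five smallest entries, each
followed by $M$:
\begin{gather*}
   (3^5;4),\quad (2,3^4;7),\quad (2,3^3,4;5),\quad (2,3^2,4^2;4),\quad
   (2^2,3^2,5;8),\\
   (2^2,3^2,6;7),\quad (2^2,3,4^2;7),\quad (2^2,3,4,5;5),\quad (2^2,4^3;5).
\end{gather*}
We have found the first $15$ baskets of the table.

\emph{Case} (II). Since $v(U)\leq 0$, we have $n\leq 8$. The lists $\{2^8\}$,
$\{2^5,4^2\}$, $\{3^6\}$ and $\{2^2,4^4\}$ contain no consecutive integers.
All other $U$ with $v(U)\leq 0$ that satisfy the first three inequalities
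appear below. For each one we list the packings whose total gain exceeds
$-v(U)$, while that of every proper unpacking does not. Only the pairs with
$b\geq 2$ are shown, and semicolons separate the solutions.
{\small
\[
\begin{array}{lcl|lcl}
U & -v(U) & \text{packings} & U & -v(U) & \text{packings}\\ \hline
2^5,3^2 & 1/6 & \text{none} & 2^2,3^2,4,y\ (4\leq y\leq 6) & 1/y-1/12 & \text{none}\\
2^5,3,4 & 1/12 & \text{none} & 2^2,3^2,4,7 & 5/84 & (2,5)^2\\
2^5,3,5 & 1/30 & (3,7) & 2^2,3^2,4,8 & 1/24 & (3,7);\ (2,5)^2;\\
2^5,3,6 & 0 & (2,5) & & & (2,5),(2,7)\\
2^4,3^3 & 0 & (2,5) & 2^2,3^2,4,9 & 1/36 & (2,5)\\
2,3^4,4 & 1/12 & \text{none} & 2^2,3^2,4,y\ (10\leq y\leq 12) & 1/y-1/12 & \text{see below}\\
2,3^4,5 & 1/30 & (3,8) & 2^2,3^2,5^2 & 1/15 & \text{none}\\
2,3^4,6 & 0 & (2,5) & 2^2,3^2,5,6 & 1/30 & (3,7);\ (3,8);\\
2,3^3,4^2 & 0 & (2,5);\ (2,7) & & & (2,5)^2;\\
2^2,3,4^3 & 1/12 & \text{none} & & & (2,5),(2,11)\\
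2^2,3,4^2,5 & 1/30 & (3,7);\ (2,5),(2,9) & 2^2,3^2,5,7 & 1/105 & (2,5)\\
2^2,3,4^2,6 & 0 & (2,5);\ (2,7) & 2^2,3^2,6^2 & 0 & (2,5)
\end{array}
\]
}%
Each row follows from (\ref{eq!gain}). That expression is superadditive in
$(i,j)$, so it also bounds the total gain of any packing of $q^i,(q+1)^j$. The
individual gains needed are
\[
\begin{array}{c|ccccccccc}
(b,r) & (2,5) & (3,8) & (3,7) & (2,7) & (3,11) & (3,10) & (2,9) & (3,13) & (2,11)\\ \hline
1/\text{gain} & 30 & 24 & 21 & 84 & 66 & 60 & 180 & 130 & 330
\end{array}
\]

Two rows need Proposition~\ref{prop!nongor} once more. The basket
$\{4,8,(2,5)^2\}$ has $v=1/40>\lambda(1,8)$, so it is excluded. If
$U=\{2^2,3^2,4,y\}$ with $y\geq 10$, then (\ref{eq!five}) forces a gain of at
least $1/30$. So $v\geq 7/60-1/y>\lambda(1,y)$, which is excluded as well. The
remaining solutions are the last $21$ baskets of the table.
\end{pf}

\subsection{Applications}

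Every Gorenstein Fano threefold with canonical singularities has an elephant
\cite{R2} and genus at least two. So in this case Theorem~\ref{thr!main} needs
no further hypothesis.

\begin{cor}
Every Gorenstein Fano threefold with canonical singularities is an
unprojection of a weighted complete intersection of one of the eleven types.
\end{cor}

T. Sano \cite{Sa} proves that a terminal Fano threefold having an
anticanonical member with isolated singularities deforms to one with quotient
singularities and an elephant. Together with our two theorems this gives the
following.

\begin{cor}
A terminal Fano threefold having an anticanonical member with isolated
singularities has a small deformation which is an unprojection of a Fano
threefold with one of $47$ Hilbert series, namely those of
Theorem~\ref{thr!main} and Table~\ref{tab!36}.
\end{cor}

\section{Final remarks and questions} \label{sec!final}

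\begin{rem} \label{rem!notnef}
Let $X$ be a general $X_{26}\subset\PP(1,1,5,7,13)$, and let $Y\to X$ be the
Kawamata blowup of its point $\frac15(1,2,3)$, with exceptional divisor $E$.
Then $(-K_Y)^3=2/35-1/30=1/42>0$. The equation has the form
$x_1y^5+\cdots$, where $y$ has weight five. So $x_1$ vanishes to order at least
$6/5$ along $E$, and $-K_Y-E$ is effective. Since
\[
    (-K_Y)^2\cdot(-K_Y-E)=1/42-1/6<0,
\]
the class $-K_Y$ is not nef. Lemma~\ref{lem!project} still gives a projection.
Is there a presentation of the inverse of such a step, like that of \cite{P}
for type II?
\end{rem}

\begin{rem}
Theorem~\ref{thr!genusminus1} determines only the Hilbert series of the minimal
threefolds of genus $-1$. We do not claim that their rings always have the
codimension of the models in Table~\ref{tab!36}. Which other rings occur?
\end{rem}

\begin{rem}
The elephant is what makes the ring $R^E$ of Lemma~\ref{lem!project} finitely
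generated, with a canonical $\Proj$. What can replace it when $h^0(-K_X)=0$?
\end{rem}

\begin{rem}
Theorem~\ref{thr!main} reduces the classification of the threefolds it covers
to that of the rigid divisors on the terminal models of the members of eleven
families. Can these divisors be described by finitely many explicit formats?
\end{rem}

\end{document}
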